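# A short proof that summable Szlenk index passes to absolutely convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey proved that a weak\*-compact set has summable Szlenk index if and only if its weak\*-closed absolutely convex hull does. We prove this by a single induction in the dual space, whose step is the choice of a finite subcover. The proof uses no trees, games or Ramsey-type arguments. It applies to all real and complex Banach spaces and gives the same constant, 4, as Causey's proof. A separate short argument shows that the best constant is 2.

## 1. Introduction

Let $X$ be a real or complex Banach space, not necessarily separable. Topological terms in $X^*$ refer to the weak\* topology unless stated otherwise. Distances and diameters refer to the norm.

For a compact set $A\subset X^*$ and $\varepsilon>0$, put
$$
s_\varepsilon(A)=\{x\in A:\ \operatorname{diam}(A\cap V)>\varepsilon\text{ for every neighbourhood }V\text{ of }x\}.
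$$
Put $s_\varepsilon(A)=A$ for $\varepsilon\le 0$. For $a=(a_1,\dots,a_n)\in\mathbb R^n$, write
$$
A_a=s_{a_1}\cdots s_{a_n}(A),\qquad \sigma(a)=a_1+\dots+a_n .
$$
For $n=0$ this means $A_a=A$ and $\sigma(a)=0$. The sets $A_a$ are compact. They increase with $A$ and decrease as the coordinates of $a$ increase.

The set $A$ has **$M$-summable Szlenk index** if $\sigma(a)\le M$ whenever $A_a\ne\varnothing$. Allowing only positive $a_i$ gives the same notion. It has **summable Szlenk index** if this holds for some $M\ge0$.

**Theorem A** (Causey [2, Theorem 1.1]). *Let $K\subset X^*$ be weak\*-compact, and let $L$ be its weak\*-closed absolutely convex hull. Then $K$ has summable Szlenk index if and only if $L$ does. More precisely, if $K$ has $M$-summable Szlenk index, then $L$ has $4M$-summable Szlenk index.*

### Previous work

Summability of the Szlenk index of a dual ball was introduced by Knaust, Odell and Schlumprecht [7] and studied by Godefroy, Kalton and Lancien [6]. For later treatments of dual balls, see [5] and [1, Theorem 6.7.8]. The ordinal Szlenk index of convex hulls was studied in [8] and computed in general in [4], but that ordinal does not determine summability.

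Causey's proof of Theorem A introduces an invariant $\Sigma(K)$, defined by weakly null trees in $X$ indexed by directed sets. It has four ingredients:

1. A stabilization principle for functions on the branches of a tree [2, Proposition 2.1].
2. Invariance of $\Sigma$ under absolutely convex hulls, deduced from its behaviour under sums, finite unions and rotations [2, Proposition 3.2].
3. A construction of points in derived sets from a weakly null tree [2, Lemma 3.3(i)].
4. A construction, from a point in a derived set, of a tree in $X^*$ and then of a weakly null tree in $X$ [2, Lemma 3.3(ii)].

Together they give the constant 4. Causey [3] extended the theorem to $q$-summability and transfinite derivations, again through weakly null trees. I know of no other proof for general $K$, and of no better constant in the literature.

### What is new

Section 2 gives a complete proof of Theorem A that uses neither $\Sigma$ nor any of these four ingredients. The idea is to add an arbitrary weak\*-continuous seminorm to both the hypothesis and the conclusion. The stronger statement, Proposition 3, follows by a direct induction. Only textbook functional analysis is assumed.

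Section 3, which is not needed for Theorem A, determines the best constant.

**Theorem B.** *If $K$ has $M$-summable Szlenk index, then $L$ has $2M$-summable Szlenk index. The constant 2 cannot be lowered.*

### Sources of ideas

The functions $h_n$ below are analogues of Rosenthal's finite oscillations of a function [9], which he traces to work of Kechris and Louveau. Related functions on $X$, defined by trees, appear in the proof of [6, Theorem 4.1]. Lemma 2 is a standard estimate. It is used in the proof of [6, Lemma 2.5], where it is credited to Kalton and Werner. As in Causey's proof, convexity enters through the fact that testing against vectors of $X$ does not distinguish a set from its hull.

## 2. Proof of Theorem A

The set $K$ is bounded, so $L$ is compact. Since $K_a\subset L_a$, summability passes from $L$ to $K$.

From now on, assume that $K$ is nonempty and has $M$-summable Szlenk index. For $x\in K$ and $n\ge0$, define
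$$
h_n(x)=\sup\{\sigma(a):\ a\in\mathbb R^n,\ x\in K_a\}.
$$
Then $0=h_0\le h_1\le\dots\le M$. The supremum is unchanged if $a$ is restricted to $[0,M]^n$, since negative coordinates can be replaced by $0$. In all upper limits below, the variable is allowed to equal the limit point.

**Lemma 1.** *For every $x\in K$ and $n\ge0$,*
$$
\limsup_{u\to x,\ u\in K}\bigl(h_n(u)+\|u-x\|\bigr)\le h_{n+1}(x).
$$

*Proof.* Choose nets $u_i\to x$ and $a^i\in[0,M]^n$, with $u_i\in K_{a^i}$, such that $\sigma(a^i)+\|u_i-x\|$ tends to the upper limit. Passing to a subnet, assume that $a^i\to a$ and $\|u_i-x\|\to r$.

Let $b\in\mathbb R^n$ be strictly smaller than $a$ in every coordinate, and let $\delta<r$. Eventually $u_i\in K_b$ and $\|u_i-x\|>\delta$. Since $K_b$ is closed, $x\in K_b$, and hence $x\in s_\delta(K_b)$. Thus $h_{n+1}(x)\ge\sigma(b)+\delta$. Let $b\to a$ and $\delta\to r$. ∎

**Lemma 2.** *If $A\subset X^*$ is compact, $y\in s_\varepsilon(A)$, and $E\subset X^*$ is a finite-dimensional subspace, then*
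$$
\limsup_{v\to y,\ v\in A}\operatorname{dist}(v,E)\ge\varepsilon/4 .
$$

*Proof.* By the definition of $s_\varepsilon$, there is a net $v_i\to y$ in $A$ with $\|v_i-y\|\ge\varepsilon/2$. Let $e_i$ be a point of $E$ nearest to $v_i$. The $e_i$ are bounded, so along a subnet $e_i\to e$ in norm and $\operatorname{dist}(v_i,E)\to r$.

Then $\|v_i-e\|\to r$, and $\|y-e\|\le r$ by weak\* lower semicontinuity of the norm. The triangle inequality gives $\varepsilon/2\le 2r$. ∎

**Proposition 3.** *Let $n\ge0$, let $p$ be a weak\*-continuous seminorm on $X^*$, and let $c\in\mathbb R$. If $p+h_n<c$ on $K$, then*
$$
p+\tfrac14\sigma(a)\le c\quad\text{on }L_a,\qquad\text{for every }a\in\mathbb R^n .
$$

*Proof.* We use induction on $n$, for all $p$ at once. For $n=0$, the set $\{p\le c\}$ is closed, absolutely convex and contains $K$. It therefore contains $L$.

Assume the statement for $n$, and suppose that $p+h_{n+1}<c$ on $K$. By Lemma 1, each $x\in K$ has a neighbourhood $U_x$ in $K$ such that
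$$
p(u)+\|u-x\|+h_n(u)<c\qquad(u\in U_x).
$$
Cover $K$ by $U_{x_1},\dots,U_{x_m}$ and put $E=\operatorname{span}\{x_1,\dots,x_m\}$. Then
$$
p+\operatorname{dist}(\cdot,E)+h_n<c\quad\text{on }K. \tag{1}
$$

Let $Y=\bigcap_j\ker x_j\subset X$. The restriction map $X^*\to Y^*$ has kernel $E$, so the Hahn–Banach theorem gives
$$
\operatorname{dist}(v,E)=\sup_{z\in B_Y}|v(z)|\qquad(v\in X^*),
$$
where $B_Y$ is the closed unit ball of $Y$. By (1), the induction hypothesis applies to the weak\*-continuous seminorm $v\mapsto p(v)+|v(z)|$ for each $z\in B_Y$. Taking the supremum over $z$, we obtain, for every $a\in\mathbb R^n$,
$$
p(v)+\operatorname{dist}(v,E)+\tfrac14\sigma(a)\le c\qquad(v\in L_a).
$$

If $y\in s_\varepsilon(L_a)$, take the upper limit as $v\to y$ in $L_a$. Lemma 2 gives
$$
p(y)+\tfrac14\bigl(\varepsilon+\sigma(a)\bigr)\le c,
$$
which is the statement for $n+1$. ∎

Now take $p=0$ and any $c>M$. Proposition 3 shows that $\sigma(a)\le4c$ whenever $L_a\ne\varnothing$. Letting $c$ decrease to $M$ proves Theorem A. ∎

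## 3. The best constant

We keep the assumptions on $K$ and the functions $h_n$. Of the three results in Section 2, we use only Lemma 1. Its proof, with the term $\|u_i-x\|$ omitted, also shows that $h_n$ is upper semicontinuous: the conclusion $x\in K_b$ gives $h_n(x)\ge\sigma(b)$.

Let $\mathbb T$ be the set of scalars of modulus one. Let $P$ be the set of Radon probability measures on $\mathbb T\times K$, with its compact weak\* topology. For $\mu\in P$ and a bounded Borel function $f$ on $K$, write $\mu(f)=\int f(u)\,d\mu(\theta,u)$. By the standard regularity property of Radon measures, if $f$ is bounded and upper semicontinuous, then
$$
\mu(f)=\inf\{\mu(g):\ g\text{ is continuous on }K,\ g>f\}. \tag{2}
$$

Define the barycentre map $\beta:P\to X^*$ by
$$
(\beta\mu)(z)=\int\theta\,u(z)\,d\mu(\theta,u)\qquad(z\in X).
$$
This map is continuous and affine. Its range is compact, convex and contains $\mathbb TK$, so it contains $L$.

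**Lemma 4.** *If $\mu_i\to\mu$ in $P$, then for every $n\ge0$,*
$$
\limsup_i\bigl(\mu_i(h_n)+\|\beta\mu_i-\beta\mu\|\bigr)\le\mu(h_{n+1}).
$$

*Proof.* Fix $N\ge0$ and continuous functions $g>h_{n+1}$ and $g'>h_{N+1}$ on $K$. By Lemma 1, each $x\in K$ has an open neighbourhood $U_x$ in $K$ on which
$$
h_n(u)+\|u-x\|<g(u)\qquad\text{and}\qquad h_N(u)+\|u-x\|<g'(u).
$$
Choose a finite subcover $(U_{x_j})$ and a continuous partition of unity $(\varphi_j)$ subordinate to it. The function
$$
d(u)=\Bigl\|u-\sum_j\varphi_j(u)x_j\Bigr\|
$$
is bounded and lower semicontinuous, hence Borel. Since $d(u)\le\sum_j\varphi_j(u)\|u-x_j\|$, we have
$$
h_n+d\le g,\qquad h_N+d\le g'.
$$

For $\nu\in P$, put
$$
\gamma\nu=\sum_j\Bigl(\int\theta\,\varphi_j(u)\,d\nu(\theta,u)\Bigr)x_j .
$$
Evaluating at vectors of $B_X$ gives $\|\beta\nu-\gamma\nu\|\le\nu(d)$. Therefore
$$
\begin{aligned}
\mu_i(h_n)+\|\beta\mu_i-\beta\mu\|
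&\le\mu_i(h_n+d)+\|\gamma\mu_i-\gamma\mu\|+\mu(d)\\
&\le\mu_i(g)+\|\gamma\mu_i-\gamma\mu\|+\mu(g')-\mu(h_N).
\end{aligned}
$$
Here $\mu_i(g)\to\mu(g)$. Also $\|\gamma\mu_i-\gamma\mu\|\to0$, because each of the finitely many coefficients converges.

Take the upper limit in $i$, and then the infimum over $g$ and $g'$ using (2). The upper limit in the lemma is then at most
$$
\mu(h_{n+1})+\mu(h_{N+1})-\mu(h_N).
$$
The sequence $\mu(h_N)$ is nondecreasing and bounded by $M$, so $\mu(h_{N+1})-\mu(h_N)\to0$ as $N\to\infty$. ∎

*Proof of Theorem B.* We claim that for every $a\in\mathbb R^n$ and $y\in L_a$ there is $\mu\in P$ with
$$
\beta\mu=y\qquad\text{and}\qquad\mu(h_n)\ge\tfrac12\sigma(a).
$$
For $n=0$ this is the inclusion $L\subset\beta(P)$.

Assume the claim for $n$, and let $y\in s_\varepsilon(L_a)$ with $a\in\mathbb R^n$. Choose a net $y_i\to y$ in $L_a$ with $\|y_i-y\|\ge\varepsilon/2$. Choose $\mu_i\in P$ with $\beta\mu_i=y_i$ and $\mu_i(h_n)\ge\sigma(a)/2$. Along a subnet, $\mu_i\to\mu$. Then $\beta\mu=y$, and Lemma 4 gives
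$$
\mu(h_{n+1})\ge\tfrac12\bigl(\varepsilon+\sigma(a)\bigr).
$$
This proves the claim. Since $h_n\le M$, it follows that $\sigma(a)\le2M$ whenever $L_a\neq\varnothing$.

For optimality, take $K=\{0,e_1,e_2,\dots\}\subset\ell_\infty=\ell_1^*$, where the $e_k$ are the unit vectors. They converge weak\* to $0$, so $K$ is compact. We have $s_\varepsilon(K)=\{0\}$ for $0<\varepsilon<1$ and $s_\varepsilon(K)=\varnothing$ for $\varepsilon\ge1$. Hence $K$ has 1-summable Szlenk index.

The hull $L$ contains $e_k$ and $-e_k$. Both tend weak\* to $0$, and they are at distance 2. Thus $0\in s_\varepsilon(L)$ for every $\varepsilon<2$, and $L$ does not have $C$-summable Szlenk index for any $C<2$. ∎

## References

1. F. Baudier and G. Lancien, *Asymptotic and nonlinear geometries of Banach spaces and their interactions*, arXiv:2512.00817.
2. R. M. Causey, *Concerning summable Szlenk index*, arXiv:1707.08170.
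3. R. M. Causey, *Concerning $q$-summable Szlenk index*, arXiv:1801.00033.
4. R. M. Causey, *The Szlenk index of injective tensor products and convex hulls*, arXiv:1604.07875.
5. R. M. Causey, A. Fovelle and G. Lancien, *Asymptotic smoothness in Banach spaces, three-space properties and applications*, arXiv:2110.06710.
6. G. Godefroy, N. J. Kalton and G. Lancien, *Szlenk indices and uniform homeomorphisms*, Trans. Amer. Math. Soc. 353 (2001), 3895–3918. Numbering as in arXiv:math/9911017.
7. H. Knaust, E. Odell and Th. Schlumprecht, *On asymptotic structure, the Szlenk index and UKK properties in Banach spaces*, Positivity 3 (1999), 173–199.
8. G. Lancien, A. Procházka and M. Raja, *Szlenk indices of convex hulls*, arXiv:1504.06997.
9. H. Rosenthal, *Differences of bounded semi-continuous functions, I*, arXiv:math/9406217.
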